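\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem (A)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=2pt,itemsep=1pt}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\sw}{\mathsf w}
\newcommand{\cG}{\mathcal G}
\newcommand{\rup}{\overline\rho}
\newcommand{\rlow}{\underline\rho}
\DeclareMathOperator{\Var}{Var}

\title{Selection principles for reinforcement processes on arbitrary state spaces}
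\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a sub-Markov kernel on a measurable space. We study the process which moves according to $P$ and restarts after each death from its weighted occupation measure
$$
\mu_n=\frac1{W_n}\Bigl(\mu_0+\sum_{k=1}^n w_k\delta_{X_k}\Bigr),\qquad W_n=1+\sum_{k=1}^n w_k,
$$
for weights such as $w_k=k^{-\alpha}$, $0\le\alpha\le1$. On a finite space, Bena\"im, Berah and Germain proved that all these weights select the quasi-stationary distribution (QSD) with the largest Perron value. We treat the general case, assuming only that the survival probability from $\mu_0$ has an exponential rate $\rho_*<1$. No irreducibility, compactness or spectral gap is required. For $\alpha=1$, the measure $\mu_n$ is almost surely asymptotically quasi-stationary with eigenvalue $\rho_*$, for every kernel. For $\alpha<1$ this fails: the selected eigenvalue lies in
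$$
[\rho_*^{1/\alpha},\rho_*],
$$
and both endpoints occur. In particular, reinforcement can select non-minimal QSDs. For the random walk with negative drift, an initial law with tail exponent $\theta$ leads to the QSD with tail exponent $\theta/\alpha$, until the minimal QSD is reached. We also give a countable chain on which the classical Aldous--Flannery--Palacios algorithm, started from one point, converges to a QSD that is neither the Yaglom limit nor associated with any Perron value.
\end{abstract}

\section{Introduction}

Let $S$ be a measurable space and $P$ a sub-Markov kernel on $S$. The associated chain is killed at $x$ with probability $1-P\one(x)$, so that $\nu P^n\one$ is its probability of surviving $n$ steps from the initial law $\nu$. A probability measure $\nu$ is a \emph{quasi-stationary distribution} (QSD) with eigenvalue $\rho$ if
\[
\nu P=\rho\nu .
\]
If the conditioned laws $\mu_0P^n/\mu_0P^n\one$ converge, their limit is called the \emph{Yaglom limit} from $\mu_0$. On an infinite space there is often a continuum of QSDs, even when $P$ is irreducible, and the Yaglom limit depends on the tail of $\mu_0$. For an irreducible chain, a QSD with the smallest eigenvalue is called \emph{minimal}.

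\medskip
Fix a probability measure $\mu_0$ and positive weights $(w_n)_{n\ge0}$ with $w_0=1$. The \emph{reinforced process} starts from $X_1\sim\mu_0$. Given $X_1,\dots,X_n$, set
\begin{equation}\label{eq:process}
M_n:=\mu_0+\sum_{k=1}^nw_k\delta_{X_k},\qquad W_n:=M_n\one,\qquad \mu_n:=\frac{M_n}{W_n},
\end{equation}
and draw $X_{n+1}$ from $P(X_n,\cdot)+(1-P\one(X_n))\mu_n$. When the second term is used, we say that $X_{n+1}$ is a \emph{resurrection}. We also count $X_1$ as one. The sequence $(\mu_n)$ is a stochastic approximation with step sizes $\gamma_n:=w_n/W_n$.

\medskip
With constant weights, this is the algorithm of Aldous, Flannery and Palacios \cite{AFP}. Its convergence was studied for finite irreducible chains in \cite{AFP,BC,BGZ}, on compact spaces in \cite{BCP}, and for diffusions in \cite{BCV,WRS}. In these convergence theorems the QSD is unique. Mailler and Villemonais \cite{MV} treated non-compact spaces under a Lyapunov condition, which allows several QSDs and singles out the minimal one. The minimal QSD is also the one selected by Fleming--Viot systems in \cite{AFGJ,Tough}; see \cite{GJ} for a survey of this question.

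\medskip
The closest earlier work is that of Bena\"im, Berah and Germain \cite{BBG}. For generic finite reducible chains, they show that the QSD with the largest Perron value is selected almost surely when $\sum_n1/W_n=\infty$, and that every QSD is selected with positive probability otherwise. They ask how the different QSDs of a chain can be sampled, and they suggest that spectral selection should be a robust feature of reinforced algorithms.

\medskip
This article determines how far that is true. All our weights satisfy $\sum_n1/W_n=\infty$. On general spaces this condition is no longer sufficient, and the threshold becomes $W_n=n^{o(1)}$. For polynomial weights, the results read as follows.

\begin{theoremA}
Let $w_k=k^{-\alpha}$ for $k\ge1$, with $0\le\alpha\le1$, and assume only that $(\mu_0P^n\one)^{1/n}\to\rho_*<1$.
\begin{enumerate}
\item If $\alpha=1$, then $\mu_nPf-\rho_*\,\mu_nf\to0$ almost surely, for every bounded measurable $f$. This is Theorem~\ref{th:universal}.
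\item If $\alpha<1$, the eigenvalue produced by the process lies asymptotically in $[\rho_*^{1/\alpha},\rho_*]$, and neither bound can be improved. For the random walk with negative drift, the limit moves continuously through the family of QSDs as $\alpha$ varies. See Theorems~\ref{th:range} and~\ref{th:examples}.
\item For $\alpha=0$, there is a countable chain on which the process, started from a single point, converges almost surely to a QSD whose eigenvalue lies strictly between the largest Perron value and $\rho_*$. This is Theorem~\ref{th:classical}.
\end{enumerate}
\end{theoremA}

To our knowledge, (i) is the first selection principle that requires no structure on the chain. Parts (ii) and (iii) appear to be the first examples in which reinforcement selects a QSD whose eigenvalue is not the Perron value of any class.

The linearisation of the mean dynamics by the Green kernel is taken from \cite{BC,BBG}. Our upper bound uses fractional moments, in the manner of \cite{KP}, and the resulting transition is akin to the freezing transition of \cite{DS}. We do not use the limit set theorem for stochastic approximations. Instead we follow the mean dynamics over time windows proportional to the elapsed time, and exploit the positivity of its Taylor coefficients.

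Section~\ref{sec:results} contains the assumptions and the precise statements. Section~\ref{sec:general} reduces the selection problem to the computation of one growth exponent. Section~\ref{sec:range} bounds this exponent and proves the universal selection principle. Section~\ref{sec:examples} computes the exponent in the examples.

\section{Notations, assumptions and main results}\label{sec:results}

All functions are measurable. Constants $C$ may change from line to line.

\begin{hypothesis}[Weights]\label{hyp:w}
One has $1=w_0\ge w_1\ge w_2\ge\cdots>0$ and $\sum_nw_n=\infty$. For some $\alpha\in[0,1]$,
\[
n\Bigl(1-\frac{w_{n+1}}{w_n}\Bigr)\longrightarrow\alpha .
\]
\end{hypothesis}

It follows that, for a constant $C_0\ge2$ and all $n\ge1$, $i\ge0$,
\begin{equation}\label{eq:w}
w_n=n^{-\alpha+o(1)},\qquad W_n=n^{1-\alpha+o(1)},\qquad \Bigl(1-\frac{C_0i}{n}\Bigr)w_n\le w_{n+i}\le w_n .
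\end{equation}
Thus $\alpha=1$ exactly when $W_n=n^{o(1)}$. Set
\[
\rlow:=\liminf_{n\to\infty}(\mu_0P^n\one)^{1/n},\qquad \rup:=\limsup_{n\to\infty}(\mu_0P^n\one)^{1/n}.
\]

\begin{hypothesis}[Exponential absorption]\label{hyp:abs}
One has $\rup<1$.
\end{hypothesis}

These two hypotheses are assumed throughout. Let $B_k$ be the indicator that $X_k$ is a resurrection, and define
\begin{equation}\label{eq:clock}
t(n):=\sum_{k=1}^nB_k\frac{w_k}{W_{k-1}},\qquad \widehat\rho_n:=1-\frac{t(n)}{\log W_n}.
\end{equation}
Since $\log W_n\sim\sum_{k\le n}w_k/W_{k-1}$, the number $1-\widehat\rho_n$ is a weighted frequency of deaths. Hence $\widehat\rho_n$ is the running estimate of the eigenvalue. The first result says that $\mu_n$ is almost quasi-stationary most of the time, and that it is so at all large times whenever this estimate converges.

\begin{theorem}[General state space]\label{th:general}
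Let $f$ be a bounded function. The following statements hold almost surely.
\begin{enumerate}
\item $\displaystyle\sum_{k=1}^n\gamma_k\bigl(\mu_kPf-\mu_kP\one\cdot\mu_kf\bigr)^2=O(\log\log W_n)$, whereas $\displaystyle\sum_{k=1}^n\gamma_k\sim\log W_n$.
\item If $\widehat\rho_n$ converges to a limit $\rho$, then $\mu_nPf-\rho\,\mu_nf\to0$.
\end{enumerate}
\end{theorem}

To speak of limit points we need a topology. The next assumption is used only for that purpose.

\begin{hypothesis}[Tightness]\label{hyp:top}
The space $S$ is Polish and $P$ preserves bounded continuous functions. For every $k$, the family $\{P(x,\cdot):P^k\one(x)\le1/2\}$ is tight.
\end{hypothesis}

It holds for Feller kernels on compact spaces. It also holds on countable spaces under the condition of \cite{FKMP} that $P^k\one(x)\to1$ as $x\to\infty$, for each $k$.

\begin{corollary}\label{cor:tight}
Assume Hypothesis~\ref{hyp:top}, and suppose that $\widehat\rho_n\to\rho>0$ almost surely. Then, almost surely, $(\mu_n)$ is tight and all its weak limit points are QSDs with eigenvalue $\rho$.
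\end{corollary}

It remains to locate the eigenvalue. For $0<a\le1$, define
\[
R(a):=\limsup_{n\to\infty}\Bigl(\int(P^n\one)^a\,d\mu_0\Bigr)^{1/(an)} .
\]
By Jensen's inequality $R$ is non-decreasing, and $R(1)=\rup$. We write $R(\alpha+):=\lim_{a\downarrow\alpha}R(a)$ for $\alpha<1$, and $R(1+):=\rup$. We also use a generalised Perron value, modelled on \cite{BR}:
\[
\lambda:=\sup\bigl\{z\ge0:\ P\varphi\ge z\varphi\text{ for some bounded }\varphi\ge0\text{ with }\mu_0\varphi>0\bigr\}.
\]
Clearly $\lambda\le\rlow$. For $\alpha=0$ we read $\theta/\alpha$ as $+\infty$ and $\rho^{1/\alpha}$ as $0$.

\begin{theorem}[Range of the selected eigenvalue]\label{th:range}
Almost surely,
\[
\max\bigl(\lambda,\ \rlow^{1/\alpha}\bigr)\le\liminf_{n\to\infty}\widehat\rho_n\le\limsup_{n\to\infty}\widehat\rho_n\le R(\alpha+)\le\rup .
\]
\end{theorem}

For $\alpha=1$ the two ends meet, whatever the kernel.

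\begin{theorem}[Universal selection]\label{th:universal}
Assume that $\alpha=1$ and $\rlow=\rup=:\rho_*$. Then $\widehat\rho_n\to\rho_*$ almost surely and, for every bounded $f$,
\[
\mu_nPf-\rho_*\,\mu_nf\longrightarrow0\qquad\text{almost surely}.
\]
Suppose in addition that Hypothesis~\ref{hyp:top} holds and that $\rho_*>0$. Then $(\mu_n)$ is almost surely tight, and its limit points are QSDs with eigenvalue $\rho_*$. If there is only one such QSD, then $\mu_n$ converges to it almost surely, and it coincides with the Yaglom limit from $\mu_0$ whenever the latter exists.
\end{theorem}

\begin{remark}[Sampling every QSD]
A QSD of an irreducible birth--death chain is determined by its eigenvalue. Under Hypothesis~\ref{hyp:top}, each QSD of such a chain, minimal or not, is therefore the almost sure limit of the process started from any $\mu_0$ having the same survival rate.

The uniqueness assumption in the last sentence of Theorem~\ref{th:universal} cannot be dropped. If $P=\rho_*I$ on two points, the measures $\mu_n$ observed at the times of death form a martingale. Its limit is random unless $\mu_0$ is a Dirac mass.
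\end{remark}

\begin{remark}[Finite and compact spaces]
If $\lambda=\rup$, Theorem~\ref{th:range} gives $\widehat\rho_n\to\rup$ for every $\alpha\in[0,1]$. This is the case when $S$ is compact metric, $\mu_0$ has full support, and $P$ acts on $C(S)$ as a compact operator with spectral radius in $(0,1)$. Indeed, the Krein--Rutman theorem then provides a non-negative eigenfunction for the spectral radius. Irreducibility plays no role here. So, for our weights, the weak reinforcement theorem of \cite{BBG} extends to such kernels, and the upper end of the range in Theorem~\ref{th:range} is attained.
\end{remark}

The next result shows that the lower end is attained as well, and that the condition $\alpha=1$ is necessary in Theorem~\ref{th:universal}, even for irreducible chains. Its last part concerns the random walk on $\{1,2,\dots\}$, killed at $0$, which steps up with probability $\pi_+$ and down with probability $\pi_-=1-\pi_+$, where $0<\pi_+<\pi_-$. Put
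\[
\varrho(\beta):=\pi_+e^{\beta}+\pi_-e^{-\beta},\qquad \beta_*:=\tfrac12\log(\pi_-/\pi_+).
\]
The function $\varrho$ decreases on $[0,\beta_*]$. For each $\beta\in(0,\beta_*]$ there is exactly one QSD with eigenvalue $\varrho(\beta)$, namely
\[
\nu_\beta(x)\propto e^{-\beta x}-e^{-(2\beta_*-\beta)x}\quad(\beta<\beta_*),\qquad \nu_{\beta_*}(x)\propto xe^{-\beta_*x}.
\]
There are no others, and $\nu_{\beta_*}$ is the minimal one; see \cite{Cav,Pol}.

\begin{theorem}[Selection of non-minimal QSDs]\label{th:examples}
Let $\alpha\in[0,1]$. The following limits hold almost surely.
\begin{enumerate}
\item \emph{Deterministic dynamics.} If each $P(x,\cdot)$ is a Dirac mass or zero, and $\rlow=\rup=\rho_*$, then $\widehat\rho_n\to\rho_*^{1/\alpha}$.
\item \emph{Galton--Watson processes.} Let $P$ be the kernel of a Galton--Watson process with mean $m\in(0,1)$, killed at extinction. If $\mu_0([x,\infty))=x^{-\theta+o(1)}$ with $\theta>0$, then $\widehat\rho_n\to m^{\min(\theta/\alpha,1)}$, and all limit points of $(\mu_n)$ are QSDs with this eigenvalue.
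\item \emph{Random walk.} If $\mu_0(x)=e^{-\theta x+o(x)}$ with $\theta>0$, then $\mu_n\to\nu_{\min(\theta/\alpha,\,\beta_*)}$ in total variation.
\end{enumerate}
\end{theorem}

For instance, start the random walk from the QSD $\mu_0=\nu_\theta$ with $\theta<\beta_*$. The process converges to $\nu_\theta$ only if $\alpha=1$. It converges to the minimal QSD if and only if $\alpha\le\theta/\beta_*$, and each intermediate QSD is the limit for exactly one value of $\alpha$.

In these examples $\mu_0$ has infinite support. Our last result shows that the same phenomenon occurs for the classical algorithm started from a point. For $p\in(0,1)$, let $\operatorname{Geo}(p)$ be the law $(1-p)p^{x-1}$ on $\{1,2,\dots\}$. Define a kernel on $\{0,1,2,\dots\}$ by
\begin{equation}\label{eq:root}
P(0,\cdot)=\operatorname{Geo}(p),\qquad P(1,\cdot)=0,\qquad P(x,\cdot)=\delta_{x-1}\quad(x\ge2).
\end{equation}
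Every communicating class has Perron value $0$. Each law $\operatorname{Geo}(\rho)$ is a QSD with eigenvalue $\rho$, and the Yaglom limit from $0$ is $\operatorname{Geo}(p)$.

\begin{theorem}[The classical algorithm]\label{th:classical}
For the kernel \eqref{eq:root}, with $w_n\equiv1$ and $\mu_0=\delta_0$, the measure $\mu_n$ converges almost surely in total variation to $\operatorname{Geo}(\rho)$, where $\rho\in(0,p)$ is the unique solution in $(0,1)$ of
\[
\rho^{1-\rho}=p .
\]
\end{theorem}

For $\alpha<1$ we do not have a formula for the selected eigenvalue that is valid for all kernels. In Theorem~\ref{th:classical} it lies strictly between the bounds of Theorem~\ref{th:range}.

\section{Asymptotic quasi-stationarity on a general state space}\label{sec:general}

This section proves Theorem~\ref{th:general} and Corollary~\ref{cor:tight}. Let $G:=\sum_{i\ge0}P^i$ be the Green kernel. For $z\in(0,1)$, set
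\[
g_z:=\frac1{1-z},\qquad H_z:=\sum_{m\ge0}z^{-m}P^m\one .
\]
Then $H_z\ge1$ and $PH_z\le zH_z$, so that $GH_z\le g_zH_z$. If $z>\rup$, then $\mu_0H_z<\infty$. If $H_z$ is finite $\mu_0$-almost everywhere, the process never visits $\{H_z=\infty\}$, and we discard this set.

\subsection{The Green-kernel flow and the resurrection clock}

A \emph{life} is the part of the trajectory running from a resurrection to the next death. Let $n_j$ be the last step of the $j$-th life, with $n_0=0$, and let $\cG_j$ be the history up to the end of that life. Write
\[
\sM_j:=M_{n_j},\qquad \sW_j:=W_{n_j},\qquad \sw_j:=w_{n_j+1},\qquad \eta_j:=\frac{\sw_j}{\sW_j},\qquad t_j:=\sum_{i<j}\eta_i .
\]
Then $t_{j+1}$ is $\cG_j$-measurable, and $t(n)=t_{j+1}$ for $n_j<n\le n_{j+1}$. Given $\cG_j$, the next life $(Y_0,\dots,Y_{T-1})$ is a killed chain with initial law $\sM_j/\sW_j$, and
\begin{equation}\label{eq:life}
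\sM_{j+1}-\sM_j=\sum_{i<T}w_{n_j+1+i}\,\delta_{Y_i}.
\end{equation}
Since the weights are non-increasing,
\begin{equation}\label{eq:mean}
\E[\sM_{j+1}f\mid\cG_j]\le\sM_jf+\eta_j\sM_jGf\qquad(f\ge0).
\end{equation}
Applying this to $f=H_z$ with $z>\rup$, we see by induction that all lives are finite. In the clock $t_j$, the mean dynamics is the linear flow $M\mapsto Me^{tG}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For all $j$, one has $\eta_j\le1/(n_j+1)\le1/\sW_j\le e^{1-t_j}$.
\item If $h\ge0$, $Ph\le zh$ and $\mu_0h<\infty$, with $0\le z<1$, then $e^{-t_j/(1-z)}\sM_jh$ is a non-negative supermartingale.
\item Almost surely, $t_j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two inequalities in (i) follow from $(n+1)w_{n+1}\le W_n\le n+1$. Each life has at least one step, so $\sW_{j+1}\ge(1+\eta_j)\sW_j$. Since $\eta_j\le1/(j+1)$, this gives $\log\sW_j\ge t_j-\frac12\sum_i\eta_i^2\ge t_j-1$. Assertion (ii) follows from \eqref{eq:mean}. For $h=H_z$ with $z>\rup$, it yields
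\begin{equation}\label{eq:apriori}
\sup_je^{-g_zt_j}\sM_jH_z<\infty\qquad\text{almost surely}.
\end{equation}
As $\sM_jH_z\ge\sW_j\to\infty$, we obtain (iii).
\end{proof}

For $t\ge0$, define the stopping time $j(t):=\min\{j:t_j\ge t\}$, and set $M(t):=\sM_{j(t)}$ and $W(t):=\sW_{j(t)}$. Lemma~\ref{lem:basic}(i) gives $0\le t_{j(t)}-t\le e^{2-t}$. Let
\[
\Gamma^-:=\liminf_{t\to\infty}\frac{\log W(t)}t,\qquad \Gamma^+:=\limsup_{t\to\infty}\frac{\log W(t)}t .
\]
For $n_j<n\le n_{j+1}$ one has $W(t_j)\le W_n\le W(t_{j+1})$. Together with Lemma~\ref{lem:basic} and \eqref{eq:apriori}, this shows that, almost surely,
\begin{equation}\label{eq:Gamma}
\liminf_n\widehat\rho_n=1-\frac1{\Gamma^-},\qquad \limsup_n\widehat\rho_n=1-\frac1{\Gamma^+},\qquad 1\le\Gamma^-\le\Gamma^+\le\frac1{1-\rup}.
\end{equation}

\subsection{Shadowing over long time windows}

The noise is exponentially small in the clock. This allows us to follow the linear flow during a time proportional to the time already elapsed.

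\begin{proposition}\label{prop:shadow}
There exists $c\in(0,1/3)$ such that the following holds for every $f$ with $0\le f\le1$. Almost surely, for all large integers $s$ and all $v\in[1,2cs]$,
\begin{equation}\label{eq:shadow}
\bigl|M(s+v)f-M(s)e^{vG}f\bigr|\le e^{-s/6}W(s),\qquad M(s)e^{vG}\one\le e^{s/20}W(s).
\end{equation}
The first inequality also holds with $M_n$ in place of $M(s+v)$, whenever $t(n)=s+v$.
\end{proposition}

\begin{proof}
Fix $z\in(\rup,1)$, and write $H:=H_z$ and $g:=g_z$. Set
\[
\kappa:=\frac1{400g},\qquad V:=H^\kappa,\qquad g':=\frac1{1-z^\kappa},\qquad c:=\frac1{300g'} .
\]
By Jensen's inequality, $PV\le z^\kappa V$ and $P(V^2)\le z^{\kappa}V^2$. Thus $G$ has operator norm at most $g'$ for the norm $\|u\|_V:=\sup|u|/V$. Let $r:=cs$ and $\sigma:=j(s)$, and note that $e^{3g'r}=e^{s/100}$.

\paragraph{Step 1: An a priori bound.}
By \eqref{eq:apriori}, $\sM_\sigma H\le e^{2gs}$ for all large $s$. Jensen's inequality then gives $\sM_\sigma V^2\le e^{4\kappa gs}\sW_\sigma=e^{s/100}\sW_\sigma$. Apply the maximal inequality to the supermartingale $(e^{-g't_j}\sM_jV^2)_{j\ge\sigma}$. Outside an event of probability $e^{-s/100}$, it never exceeds $e^{s/100}$ times its initial value. By the Borel--Cantelli lemma, almost surely for all large $s$,
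\begin{equation}\label{eq:window}
\sW_j\le\sM_jV\le\sM_jV^2\le e^{s/25}\sW_\sigma\qquad\text{for }\sigma\le j\le j(s+3r).
\end{equation}
This implies the second inequality in \eqref{eq:shadow}. Let $\zeta$ be the first $j\ge\sigma$ such that $\sM_jV^2>e^{s/25}\sW_\sigma$.

\paragraph{Step 2: Contribution of one life.}
Let $u$ be a $\cG_j$-measurable function with $\|u\|_V\le1$. By \eqref{eq:w}, \eqref{eq:life} and $\sum_iiP^iV\le CV$,
\[
\bigl|\E[(\sM_{j+1}-\sM_j)u\mid\cG_j]-\eta_j\sM_jGu\bigr|\le\frac{C\eta_j}{n_j+1}\sM_jV .
\]
For a life started at $x$, the second moment of $\sum_{i<T}V(Y_i)$ is at most $2G(V\cdot GV)(x)\le CV(x)^2$. Hence
\[
\Var\bigl((\sM_{j+1}-\sM_j)u\mid\cG_j\bigr)\le C\eta_j^2\,\sW_j\,\sM_jV^2 .
\]

\paragraph{Step 3: A fixed target time.}
Fix $\tau\in[s,s+3r]$, let $J:=j(\tau)$, and put $u_j:=e^{(\tau-t_j)G}f$ for $\sigma\le j\le J$. Then $\|u_j\|_V\le e^{s/100}$ for large $s$. The function $u_{j+1}$ is $\cG_j$-measurable, and $u_j=e^{\eta_jG}u_{j+1}$. Step~2 and Lemma~\ref{lem:basic}(i) give
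\[
\sM_{j+1}u_{j+1}-\sM_ju_j=\Delta_{j+1}+\varepsilon_j,\qquad \E[\Delta_{j+1}\mid\cG_j]=0,
\]
where, for $\sigma\le j<J\wedge\zeta$,
\[
|\varepsilon_j|\le C\eta_je^{-9s/10}\sW_\sigma,\qquad \E[\Delta_{j+1}^2\mid\cG_j]\le C\eta_je^{-9s/10}\sW_\sigma^2 .
\]
The $\eta_j$ with $\sigma\le j<J$ sum to at most $3r+1$. By Chebyshev's inequality, conditionally on $\cG_\sigma$,
\[
\mathbb P\Bigl(\Bigl|\sum_{\sigma\le j<J\wedge\zeta}\Delta_{j+1}\Bigr|>e^{-s/5}\sW_\sigma\Bigr)\le Cse^{-s/2}.
\]

\paragraph{Step 4: All target times.}
Let $\tau$ run over a grid of mesh $e^{-s/4}$ in $[s,s+3r]$ that contains $s$. The sum of the above probabilities over the grid and over $s$ is finite. By \eqref{eq:window}, one has $\zeta>j(s+3r)$ for large $s$. Moreover $t_\sigma-s$ and $t_J-\tau$ are at most $e^{2-s}$. Hence, almost surely, for all large $s$ and all grid points,
\[
\bigl|M(\tau)f-M(s)e^{(\tau-s)G}f\bigr|\le2e^{-s/5}W(s).
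\]
On $[0,3r]$, the derivative of $v\mapsto M(s)e^{vG}f$ is at most $g'e^{s/20}W(s)$. Finally, $M_nf$ is non-decreasing in $n$. Therefore $M(s+v)f$, and $M_nf$ when $t(n)=s+v$, lie between the values of $M(\cdot)f$ at two grid points within $2e^{-s/4}$ of $s+v$. The total error is at most $Ce^{-s/5}W(s)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}

We may assume that $0\le f\le1$. For a large integer $s$, let $r:=cs$ and
\[
F(v):=M(s)e^{vG}\one\ge W(s),\qquad \nu_v:=\frac{M(s)e^{vG}}{F(v)} .
\]
Apply Proposition~\ref{prop:shadow} to $\one$, $f$, $P\one$ and $Pf$. For $1\le v\le2r$, we get
\begin{equation}\label{eq:transfer}
|\log W(s+v)-\log F(v)|\le Ce^{-s/6},\qquad |\mu_n\varphi-\nu_v\varphi|\le Ce^{-s/6}\quad\text{if }t(n)=s+v,
\end{equation}
for $\varphi\in\{f,P\one,Pf\}$. The rest of the argument is pathwise.

\paragraph{Step 1: The generation variable.}
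Let $K_v$ be an auxiliary integer variable, with expectation denoted by $\mathbf E$, which takes the value $k$ with probability
\[
\frac{v^k\,M(s)G^k\one}{k!\,F(v)} .
\]
For any number $\Gamma\ge1$, shifting the index of the exponential series gives
\[
\nu_vG-\Gamma\nu_v=\frac1{F(v)}\sum_{k\ge0}\Bigl(\frac kv-\Gamma\Bigr)\frac{v^k}{k!}M(s)G^k .
\]
The total variation norm of this signed measure is at most $\mathbf E|K_v/v-\Gamma|$. Let $0\le\varphi\le1$. We evaluate the measure on $\varphi-P\varphi$, use $G(\varphi-P\varphi)=\varphi$, and divide by $\Gamma$. This yields
\begin{equation}\label{eq:defect}
\bigl|\nu_vP\varphi-(1-1/\Gamma)\nu_v\varphi\bigr|\le\mathbf E\,|K_v/v-\Gamma| .
\end{equation}

\paragraph{Step 2: Proof of (ii).}
Suppose that $\widehat\rho_n\to\rho$. By \eqref{eq:Gamma}, $\log W(t)=\Gamma t+o(t)$ with $\Gamma=1/(1-\rho)$. Given a large $n$, choose $s$ such that $v:=t(n)-s$ lies in $[r/2,r]$. For fixed $\theta$ with $|\theta|\le\log2$, the first bound in \eqref{eq:transfer} gives
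\[
\log\mathbf E\,e^{\theta K_v}=\log\frac{F(e^\theta v)}{F(v)}=\Gamma(e^\theta-1)v+o(v).
\]
For $0<\theta\le\log2$, Jensen's inequality then shows that
\[
\theta\,\mathbf E|K_v-\Gamma v|\le\log\bigl(\mathbf Ee^{\theta(K_v-\Gamma v)}+\mathbf Ee^{-\theta(K_v-\Gamma v)}\bigr)\le\Gamma(e^\theta-1-\theta)v+o(v).
\]
Letting $n\to\infty$ and then $\theta\downarrow0$, we find $\mathbf E|K_v/v-\Gamma|\to0$. Now \eqref{eq:defect} and \eqref{eq:transfer} give (ii).

\paragraph{Step 3: Proof of (i).}
Let $b(v):=F'(v)/F(v)=\nu_vG\one\ge1$. Differentiating the series gives
\[
\mathbf EK_v=vb(v),\qquad \Var K_v=v\,\frac{d}{dv}\bigl(vb(v)\bigr).
\]
In particular $vb(v)$ is non-decreasing. For $v\le3r/2$, it follows from \eqref{eq:shadow} that
\[
vb(v)\log\tfrac43\le\int_{3r/2}^{2r}b(v')\,dv'=\log\frac{F(2r)}{F(3r/2)}\le\frac s{20}.
\]
Thus $b\le C$ on $[r/4,3r/2]$, and
\[
\int_{r/2}^r\Var(K_v/v)\,dv\le\frac2r\cdot rb(r)\le C .
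\]
Set $d(v):=\nu_vPf-\nu_vP\one\cdot\nu_vf$. Applying \eqref{eq:defect} to $f$ and to $\one$, with $\Gamma=b(v)$, gives $d(v)^2\le4\Var(K_v/v)$. Hence $\int_{r/2}^rd(v)^2\,dv\le C$. Also, $d$ is $C$-Lipschitz on $[r/2,r]$, because $\frac d{dv}\nu_v=\nu_vG-b(v)\nu_v$.

Cut $[s+r/2,s+r]$ into intervals of length between $1/s$ and $2/s$, and let $[\tau,\tau']$ be one of them. Since $\gamma_k\le\log(W_k/W_{k-1})$,
\[
\sum_{k:\,t(k)\in[\tau,\tau']}\gamma_k\le\log\frac{W(\tau')}{W(\tau-1/s)}\le\frac Cs ,
\]
by \eqref{eq:transfer} and the bound on $b$. Summing over the intervals,
\[
\sum_{k:\,t(k)\in[s+r/2,\,s+r]}\gamma_k\bigl(\mu_kPf-\mu_kP\one\cdot\mu_kf\bigr)^2\le C\int_{r/2}^r\bigl(d(v)^2+s^{-2}\bigr)dv\le C .
\]
Apart from a bounded initial segment, $[0,t(n)]$ is covered by $O(\log t(n))$ windows of this form. As $t(n)\le\log W_n+2$, the first estimate in (i) follows. The second holds because $\log W_n=-\sum_{k\le n}\log(1-\gamma_k)$ and $\gamma_k\to0$. \qed

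\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{th:general}(ii), applied to the functions $P^k\one$, gives $\mu_nP^k\one\to\rho^k$ for all $k$. Choose a compact set $A_k$ such that $P(x,A_k^c)\le1/k$ whenever $P^k\one(x)\le1/2$. Applying the theorem to $\one_{A_k^c}$, we obtain
\[
\rho\limsup_n\mu_n(A_k^c)=\limsup_n\mu_nP(A_k^c)\le\frac1k+2\rho^k .
\]
Since $0<\rho\le\rup<1$, the sequence $(\mu_n)$ is tight. Finally, apply the theorem to a countable family of bounded continuous functions that separates finite measures. Every limit point $\nu$ then satisfies $\nu P=\rho\nu$.
\end{proof}

\section{The range of the selected eigenvalue}\label{sec:range}

\subsection{Overview of the argument}

By \eqref{eq:Gamma}, Theorem~\ref{th:range} is a statement about the growth of $W(t)$. The exponent $1/\alpha$ has the following heuristic origin. A resurrection at step $n$ is drawn from the component $\mu_0$ of $M_n$ with probability $1/W_n$. By step $n$, the process has thus seen about $n^\alpha$ samples of $\mu_0$. A visit made at that time carries a fraction of about $1/n$ of the total weight, and it can impose the eigenvalue $z$ only if $H_z$ is of order $n$ at the visited point. What matters is therefore whether $H_z$ belongs to $L^\alpha(\mu_0)$, rather than to $L^1(\mu_0)$.

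The upper bound turns this into a fractional moment estimate. For the lower bound, we wait until the weights are small enough for a prescribed rare event to be sampled many times. From then on, its descendants follow the linear flow.

\subsection{Proof of Theorem~\ref{th:range}}

\subsubsection{The upper bound}

For $\alpha=1$, the bound is contained in \eqref{eq:Gamma}. Let $\alpha<a\le1$ and $R(a)<z<1$, and write $H:=H_z$ and $g:=g_z$. By subadditivity of $x\mapsto x^a$,
\[
\mu_0(H^a)\le\sum_mz^{-am}\int(P^m\one)^a\,d\mu_0<\infty .
\]
Set
\[
Z_j:=e^{-gt_j}\bigl(1+(\sM_j-\mu_0)H\bigr)\ge e^{-gt_j}\sW_j .
\]
Let $I$ be the indicator that life $j+1$ is drawn from the component $\mu_0$ of $\sM_j$. This has conditional probability $1/\sW_j$. Let $\Sigma:=\sum_{i<T}H(Y_i)$. Since $e^{-gt_j}\sw_j\le\eta_jZ_j$,
\begin{equation}\label{eq:split}
Z_{j+1}\le e^{-g\eta_j}\bigl(Z_j+e^{-gt_j}\sw_j\Sigma(1-I)\bigr)+\eta_jZ_j\Sigma I .
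\end{equation}
As $GH\le gH$, the first term has conditional mean at most $e^{-g\eta_j}(1+g\eta_j)Z_j\le Z_j$. By Jensen's inequality, given the starting point,
\[
\E[\Sigma^aI\mid\cG_j]\le\frac{g^a\mu_0(H^a)}{\sW_j}.
\]
Using subadditivity and Jensen's inequality once more, we get
\[
\E[Z_{j+1}^a\mid\cG_j]\le Z_j^a\Bigl(1+C\frac{\eta_j^a}{\sW_j}\Bigr).
\]
Since $a>\alpha$, the estimate \eqref{eq:w} shows that $\sum_j\eta_j^a/\sW_j\le\sum_n(n+1)^{-a}/W_n<\infty$. Dividing $Z_j^a$ by the corresponding product gives a non-negative supermartingale, so $\sup_jZ_j<\infty$ almost surely. Hence $\Gamma^+\le g$, that is, $\limsup_n\widehat\rho_n\le z$. Now let $z\downarrow R(a)$ and $a\downarrow\alpha$.

\subsubsection{The lower bound $\lambda$}

We use a standard exponential inequality; see \cite{Fr}.

\begin{lemma}\label{lem:chernoff}
Let $(\xi_{j})$ be adapted, with $0\le\xi_j\le b$, and let $e_j:=\E[\xi_{j+1}\mid\cG_j]$. For $\delta\in(0,1)$ and $x>0$, with probability at least $1-e^{-x}$,
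\[
\sum_{j<J}\xi_{j+1}\ge(1-\delta)\sum_{j<J}e_j-\frac{bx}\delta\qquad\text{for all }J .
\]
\end{lemma}

\begin{proof}
By convexity,
\[
\E[e^{-\delta\xi_{j+1}/b}\mid\cG_j]\le1-(1-e^{-\delta})\frac{e_j}b\le e^{-\delta(1-\delta)e_j/b}.
\]
Apply the maximal inequality to the resulting exponential supermartingale.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0\le\varphi\le1$ satisfy $\mu_0\varphi>0$ and $P\varphi\ge z\varphi$, with $0\le z<1$. Then, almost surely,
\[
\liminf_{j\to\infty}\frac{\log\sM_j\varphi}{t_j}\ge\frac1{1-z}.
\]
\end{lemma}

\begin{proof}
Fix $N$, and set
\[
\xi_{j+1}:=\frac1{\sM_j\varphi}\sum_{i<T,\ i\le N}w_{n_j+1+i}\,\varphi(Y_i)\le\frac{N+1}{\sM_j\varphi}\le\frac{N+1}{\mu_0\varphi}.
\]
By \eqref{eq:w}, its conditional mean is at least $(1-o(1))\eta_j\sum_{i\le N}z^i$. Lemma~\ref{lem:chernoff}, with $x\to\infty$ and $\delta\downarrow0$, gives
\[
\sum_{j<J}\xi_{j+1}\ge(1-o(1))\,t_J\sum_{i\le N}z^i\qquad\text{almost surely}.
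\]
Since $\sM_{j+1}\varphi\ge(1+\xi_{j+1})\sM_j\varphi$, it follows that $\sM_j\varphi\to\infty$. Hence $\xi_j\to0$, and $\log\sM_J\varphi\ge(1-o(1))\sum_{j<J}\xi_{j+1}$. Let $N\to\infty$.
\end{proof}

As $\sW_j\ge\sM_j\varphi$, this proves that $\liminf_n\widehat\rho_n\ge\lambda$.

\subsubsection{Following the descendants of a rare event}

Define coefficients $c_m(v)\ge0$, for $v\ge0$, by
\[
\exp\Bigl(\frac v{1-z}\Bigr)=\sum_{m\ge0}c_m(v)z^m .
\]
Then $e^{vG}=\sum_mc_m(v)P^m$. One has $c_m(0)=\one_{\{m=0\}}$ and $c_m'=\sum_{k\le m}c_k$, so $c_m''\le(m+1)c_m'$. For a kernel $Q\le P$ and an integer $N$, set
\begin{equation}\label{eq:u}
u_v:=\sum_{m=0}^Nc_m(v)\,Q^m\one .
\end{equation}

\begin{lemma}\label{lem:follow}
Let $\delta\in(0,1/8)$ and $r>0$. Let $\sigma$ be a finite $(\cG_j)$-stopping time such that $n_\sigma+1\ge C_0(N+1)/\delta$. With probability at least $1-e^{-r}$,
\[
W\Bigl(t_\sigma+\frac r{1-4\delta}\Bigr)\ge\sM_\sigma u_r-\frac{r(N+1)}\delta\,\sw_\sigma\|u_r\|_\infty .
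\]
\end{lemma}

\begin{proof}
Let $G_N:=\sum_{i\le N}P^i$. The relations between the $c_m$ give
\[
u_0=\one,\qquad 0\le\partial_vu_v\le G_Nu_v,\qquad \partial_v^2u_v\le(N+1)\,\partial_vu_v .
\]
For $j\ge\sigma$, put $v_j:=\bigl(r-(1-4\delta)(t_j-t_\sigma)\bigr)^+$, and let $J$ be the first index with $v_J=0$. The assumption on $\sigma$ ensures that $e^{(N+1)\eta_j}\le1+\delta$. Hence
\[
u_{v_j}-u_{v_{j+1}}\le(1-4\delta)(1+\delta)\,\eta_jG_Nu_{v_{j+1}}\le(1-\delta)^2\eta_jG_Nu_{v_{j+1}} .
\]
The number $v_{j+1}$ is $\cG_j$-measurable. Set
\[
\xi_{j+1}:=\sum_{i<T,\ i\le N}w_{n_j+1+i}\,u_{v_{j+1}}(Y_i)\le b:=(N+1)\sw_\sigma\|u_r\|_\infty .
\]
By \eqref{eq:w}, its conditional mean $e_j$ is at least $(1-\delta)\eta_j\sM_jG_Nu_{v_{j+1}}$. Therefore
\[
\sM_{j+1}u_{v_{j+1}}-\sM_ju_{v_j}\ge\xi_{j+1}-(1-\delta)e_j .
\]
Sum over $\sigma\le j<J$, and apply Lemma~\ref{lem:chernoff} conditionally on $\cG_\sigma$, with $x=r$. This proves the claim, since $\sM_Ju_0=W(t_\sigma+r/(1-4\delta))$.
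\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\alpha>0$, and let $g\ge1$, $A>0$ and $D\ge0$ satisfy $(1-\alpha)D<\alpha A$. Suppose that for each large integer $r$ there are $Q\le P$ and $N=O(r)$ such that the function \eqref{eq:u} satisfies
\[
\mu_0u_r\ge e^{(g+A)r-o(r)},\qquad \|u_r\|_\infty\le e^{Dr+o(r)}\mu_0u_r .
\]
Then $\Gamma^-\ge g$ almost surely.
\end{proposition}

\begin{proof}
Choose $D'>D$ with $(1-\alpha)D'<\alpha A$, and let $\sigma=\sigma(r)$ be the first $j$ such that $n_j\ge e^{D'r/\alpha}$. By \eqref{eq:w}, for large $r$,
\[
\sw_\sigma\le e^{-D'r+o(r)},\qquad \sW_{\sigma-1}\le e^{Ar}.
\]
Since $\sM_\sigma\ge\mu_0$, Lemma~\ref{lem:follow} and the Borel--Cantelli lemma show that, almost surely for all large $r$,
\[
W\Bigl(t_\sigma+\frac r{1-4\delta}\Bigr)\ge\tfrac12\mu_0u_r\ge e^{(g+A)r-o(r)} .
\]
By the definition of $\Gamma^-$, we have $t_\sigma\le t_{\sigma-1}+1\le Ar/\Gamma^-+o(r)$. As $W$ is non-decreasing, it follows that
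\[
\Gamma^-\Bigl(\frac A{\Gamma^-}+\frac1{1-4\delta}\Bigr)\ge g+A .
\]
Letting $\delta\downarrow0$ gives $\Gamma^-\ge g$.
\end{proof}

\subsubsection{The lower bound $\rlow^{1/\alpha}$}

Given $z\in(0,1)$, we use the following notation here and in Section~\ref{sec:examples}:
\[
g:=g_z,\qquad \ell:=\frac z{(1-z)^2},\qquad N:=\lfloor\ell r+r^{2/3}\rfloor,\qquad L_r:=\sum_{m\le N}c_m(r).
\]
The numbers $e^{-gr}c_m(r)z^m$ form a compound Poisson law with mean $\ell r$ and variance $O(r)$. By Chebyshev's inequality,
\begin{equation}\label{eq:poisson}
\sum_{|m-\ell r|\le r^{2/3}}c_m(r)z^m\sim e^{gr},\qquad\text{and hence}\qquad L_r\ge e^{gr+\ell r\log(1/z)-o(r)} .
\end{equation}
We may assume that $\alpha>0$ and $\rlow>0$. Let $0<z<\rlow^{1/\alpha}$ and take $Q=P$. Then
\[
\|u_r\|_\infty\le L_r,\qquad \mu_0u_r\ge L_r\,\mu_0P^N\one\ge L_r\,\rlow^{\ell r}e^{-o(r)} .
\]
The two bounds required in Proposition~\ref{prop:criterion} thus hold with
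\[
A=\ell\log(\rlow/z),\qquad D=\ell\log(1/\rlow).
\]
The condition $(1-\alpha)D<\alpha A$ is exactly $z<\rlow^{1/\alpha}$. We conclude that $\liminf_n\widehat\rho_n\ge z$, and Theorem~\ref{th:range} is proved. \qed

\subsection{Proof of Theorem~\ref{th:universal}}

For $\alpha=1$, Theorem~\ref{th:range} gives $\widehat\rho_n\to\rho_*$. Theorem~\ref{th:general}(ii) and Corollary~\ref{cor:tight} then apply. It remains to identify the Yaglom limit. Suppose that $\mu_0P^n/\mu_0P^n\one\to\nu$ weakly. Under Hypothesis~\ref{hyp:top}, we get $\mu_0P^{n+1}\one/\mu_0P^n\one\to\nu P\one$, so $\nu P\one=\rho_*$. Passing to the limit in the one-step relation between the conditioned laws gives $\nu P=\rho_*\nu$. \qed

\section{Selection of non-minimal QSDs}\label{sec:examples}

\subsection{Overview of the argument}

By Theorem~\ref{th:general}, it suffices to find the limit of $\widehat\rho_n$. For deterministic dynamics and for Galton--Watson processes, the bounds of Theorem~\ref{th:range} coincide. For the random walk, we apply Proposition~\ref{prop:criterion} to the walk killed above a high level. For the kernel \eqref{eq:root}, the weight accumulated at $0$ plays the part of $\mu_0$ and supplies polynomially many samples of the geometric law.

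\subsection{Proof of Theorem~\ref{th:examples}}

\subsubsection{Deterministic dynamics}

Here $P^n\one$ takes only the values $0$ and $1$. Therefore $R(a)=\rho_*^{1/a}$, and both bounds of Theorem~\ref{th:range} equal $\rho_*^{1/\alpha}$.

\subsubsection{Galton--Watson processes}

Let $\psi$ be the offspring generating function and $q_n:=P^n\one(1)$. Then $q_{n+1}=1-\psi(1-q_n)$, so that $q_n\le m^n$ and $q_{n+1}/q_n\to m$. Moreover $P^n\one(x)=1-(1-q_n)^x$, which implies Hypothesis~\ref{hyp:top}.

For $0<b\le1$, we have $P^n\one(x)\le(xm^n)^b$, and $x^{ab}$ is $\mu_0$-integrable if $ab<\theta$. Hence $R(a)\le m^{\min(\theta/a,1)}$. In the other direction, $P^n\one(x)\ge1-e^{-1}$ for $x\ge1/q_n$, so $\rlow\ge m^\theta$.

Finally, let $0<z<m$, and choose $\varepsilon>0$ such that $1-\psi(1-\varepsilon)\ge z\varepsilon$. For $\varphi(x):=1-(1-\varepsilon)^x$, concavity in $\varepsilon$ gives
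\[
P\varphi(x)\ge1-(1-z\varepsilon)^x\ge z\varphi(x).
\]
Thus $\lambda\ge m$. Both bounds of Theorem~\ref{th:range} equal $m^{\min(\theta/\alpha,1)}$, and Corollary~\ref{cor:tight} applies.

\subsubsection{Random walk}

Let $\bar\beta:=\min(\theta/\alpha,\beta_*)$. Hypothesis~\ref{hyp:top} holds, and $\nu_{\bar\beta}$ is the only QSD with eigenvalue $\varrho(\bar\beta)$. By Corollary~\ref{cor:tight}, it is enough to show that $\widehat\rho_n\to\varrho(\bar\beta)$.

\paragraph{Step 1: Upper bound.}
For $\beta>0$, we have $P^n\one(x)\le\varrho(\beta)^ne^{\beta x}$, and $e^{a\beta x}$ is $\mu_0$-integrable if $a\beta<\theta$. Hence $R(\alpha+)\le\varrho(\bar\beta)$.

\paragraph{Step 2: Lower bound when $\bar\beta=\beta_*$.}
The restriction of $P$ to $\{1,\dots,k\}$ has Perron value $\varrho(\beta_*)\cos(\pi/(k+1))$. Its right Perron vector, extended by zero, is admissible in the definition of $\lambda$ for large $k$. Hence $\lambda\ge\varrho(\beta_*)$.

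\paragraph{Step 3: Lower bound when $\bar\beta<\beta_*$.}
Here $\alpha>0$. Fix $\beta\in(\theta/\alpha,\beta_*)$ and let $z:=\varrho(\beta)$. Let $(\widetilde S_i)$ be the walk on $\mathbb Z$, started at $0$, which steps up with probability $\pi_+e^\beta/z$ and down otherwise. Its drift $-\upsilon$ is negative because $\beta<\beta_*$.

For a small $\varepsilon>0$, let $x_r:=\lceil\upsilon(\ell+\varepsilon)r\rceil$, and let $Q$ be the restriction of $P$ to $\{1,\dots,x_r\}$, extended by zero. Then $Q^m\one\le z^me^{\beta x_r}$, so that
\[
\|u_r\|_\infty\le e^{gr+\beta x_r}.
\]
A change of measure gives
\[
Q^m\one(x_r)=z^m\,\E\bigl[e^{-\beta\widetilde S_m};\ -x_r<\widetilde S_i\le0\text{ for all }i\le m\bigr].
\]
With positive probability, $\widetilde S$ never exceeds $0$. By the strong law of large numbers, $\max_{i\le N}|\widetilde S_i+\upsilon i|=o(r)$ almost surely. Therefore, uniformly for $|m-\ell r|\le r^{2/3}$,
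\[
Q^m\one(x_r)\ge z^me^{\beta\upsilon\ell r-o(r)} .
\]
By \eqref{eq:poisson} and the assumption on $\mu_0$,
\[
\mu_0u_r\ge\mu_0(x_r)u_r(x_r)\ge\exp\bigl(gr+\beta\upsilon\ell r-\theta\upsilon(\ell+\varepsilon)r-o(r)\bigr).
\]
The two bounds of Proposition~\ref{prop:criterion} hold with
\[
A=\upsilon\bigl((\beta-\theta)\ell-\theta\varepsilon\bigr),\qquad D=\upsilon\bigl(\theta\ell+(\beta+\theta)\varepsilon\bigr).
\]
At $\varepsilon=0$, one has $\alpha A-(1-\alpha)D=\upsilon\ell(\alpha\beta-\theta)>0$. The proposition thus applies for small $\varepsilon$, and gives $\liminf_n\widehat\rho_n\ge\varrho(\beta)$. Let $\beta\downarrow\theta/\alpha$. \qed

\subsection{Proof of Theorem~\ref{th:classical}}

The function $z\mapsto(1-z)\log z$ increases from $-\infty$ to $0$ on $(0,1)$, and $p^{1-p}>p$. So $\rho$ is well defined, and $\rho<p$. Here $\sW_j=n_j+1=1/\eta_j$ and $P^m\one(0)=p^{m-1}$ for $m\ge1$.

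Let $U_j:=\sM_j(\{0\})$. Since $P\one_{\{0\}}=0$, Lemma~\ref{lem:basic}(ii) and Lemma~\ref{lem:local}, both with $z=0$, give
\begin{equation}\label{eq:U}
U_j=e^{t_j+o(t_j)}\qquad\text{almost surely}.
\end{equation}

\paragraph{Step 1: Lower bound.}
Let $0<z<\rho$, so that $\log(1/z)>g\log(1/p)$. Let $D'>\ell\log(1/p)$. We apply Lemma~\ref{lem:follow} with $Q=P$ and $\sigma=j(D'r)$, which is allowed for large $r$ because $n_\sigma+1\ge e^{D'r-1}$. By \eqref{eq:U}, the ratio
\[
\frac{\sM_\sigma u_r}{L_r}\ge U_\sigma\,p^N
\]
grows exponentially in $r$. The error term in the lemma is $O(r^2)L_r$. Hence, almost surely for all large integers $r$,
\[
W\Bigl(D'r+1+\frac r{1-4\delta}\Bigr)\ge L_r .
\]
Use \eqref{eq:poisson}, and let $\delta\downarrow0$ and $D'\downarrow\ell\log(1/p)$. This gives
\[
\Gamma^-\ge\frac{g+\ell\log(1/z)}{1+\ell\log(1/p)}\ge g .
\]
Letting $z\uparrow\rho$, we obtain $\Gamma^-\ge1/(1-\rho)$. Combined with \eqref{eq:U}, this implies
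\begin{equation}\label{eq:U2}
U_j\le\sW_j^{1-\rho+o(1)} .
\end{equation}

\paragraph{Step 2: Upper bound.}
Let $1-\rho<a<1$ and $p^{1/a}<z<1$. Set $h(0):=1$ and $h(x):=z^{1-x}$ for $x\ge1$. Then $Ph\le zh$ on $\{1,2,\dots\}$, a set that the killed chain never leaves. Define
\[
Z_j:=e^{-gt_j}\sM_jh\ge e^{-gt_j}\sW_j .
\]
Let $I$ be the indicator that life $j+1$ starts at $0$, and let $\Sigma:=\sum_{i<T}h(Y_i)$. Inequality \eqref{eq:split} holds again, and its first term has conditional mean at most $Z_j$.

On $\{I=1\}$, one has $\Sigma\le1+gh(Y_1)$ with $Y_1\sim\operatorname{Geo}(p)$. This variable has a finite moment of order $a$, because $z^a>p$. Consequently,
\[
\E[Z_{j+1}^a\mid\cG_j]\le Z_j^a\Bigl(1+C\eta_j^a\frac{U_j}{\sW_j}\Bigr).
\]
By \eqref{eq:U2}, $\eta_j^aU_j/\sW_j\le(j+1)^{-a-\rho+o(1)}$, which is almost surely summable. As before, $Z_j$ is almost surely bounded, so $\limsup_n\widehat\rho_n\le z$. Letting $z\downarrow p^{1/a}$ and $a\downarrow1-\rho$ gives
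\[
\limsup_n\widehat\rho_n\le p^{1/(1-\rho)}=\rho .
\]

\paragraph{Step 3: Identification of the limit.}
We have shown that $\widehat\rho_n\to\rho$. By Theorem~\ref{th:general}(ii), $\mu_nP^k\one\to\rho^k$ for every $k$. By \eqref{eq:U2}, $\mu_n(\{0\})\to0$. For $x\ge1$, one has $P^k\one(x)=\one_{\{x>k\}}$. Hence $\mu_n(\{x>k\})\to\rho^k$ for every $k$, which means that $\mu_n\to\operatorname{Geo}(\rho)$ in total variation. \qed

\begin{thebibliography}{99}
\bibitem{Fr} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
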